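\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\def\<{\langle}
\def\>{\rangle}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\l{\lambda}
\def\s{\sigma}
\def\ve{\varepsilon}
\def\Z{\mathbb Z}
\def\aa{\mathfrak a}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\N{\mathcal N}
\def\P{\mathcal P}
\def\E{\mathcal E}
\def\H{\mathfrak H}
\def\U{\mathfrak U}
\def\Ch{\mathfrak C}
\def\G{\mathsf G}
\def\vol{\operatorname{vol}}
\def\Hom{\operatorname{Hom}}
\def\Ind{\operatorname{Ind}}

\begin{document}
\title[]{Nonsymmetric Macdonald polynomials and matrix coefficients for arbitrary supercuspidal support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ion showed that the limits $E_\l(\infty,t)$ of nonsymmetric Macdonald polynomials are matrix coefficients of unramified principal series. We prove this for representations induced from any supercuspidal representation of any Levi subgroup. The Iwahori subgroup is replaced by a Bushnell--Kutzko cover that satisfies one condition on its position in the building. Using the recent existence theorem for covers, we show that the result applies to every Bernstein component of every reductive $p$--adic group whose residue field has at least eight elements.
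\end{abstract}
\maketitle

\section*{Introduction}

Let $G$ be a connected reductive group over a non-archimedean local field. Macdonald's formula \cite{mac} (see also \cite{cas}) expresses the zonal spherical functions of $G$ through a limit of his symmetric polynomials. Ion \cite[Theorem 6.1]{ion} found the nonsymmetric version. Let $\chi$ be an unramified character of a minimal Levi subgroup $M$, let $v_K$ be the spherical vector of the associated principal series, and let $I$ be a suitably placed Iwahori subgroup. After a change of normalization, his theorem reads
$$
\int_I v_K(im)\,di=[ImI:I]^{-1/2}E_\l(\chi),\qquad m\in M .
$$
Here $\l$ is the translation defined by $m$, and $E_\l=E_\l(\infty,t)$. Related formulas for Whittaker and other functionals on unramified principal series were later obtained in \cite{bbl}, \cite{bbf} and \cite{ffg}.

The unramified principal series form a single Bernstein component. Root systems with parameters are attached to all the others by the work of Silberger \cite{sil}, Heiermann \cite{hei} and Solleveld \cite{sol}. These results concern intertwining operators and do not give the values of matrix coefficients. The substitutes for $I$ are the covers $(J,\tau)$ of Bushnell and Kutzko \cite{bk}. Covers were constructed for all components of tame groups, with a restriction on $p$, in \cite{ky}, \cite{fin}, and in general in the recent preprints \cite{T1}, \cite{T2}. The Hecke algebras of several particular families of types have Iwahori--Matsumoto presentations \cite{mor}, \cite{roc}, \cite{afmo}, \cite{T3}.

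The goal of this paper is to extend Ion's theorem to all components. Let $M$ be any Levi subgroup and $\s$ any irreducible supercuspidal representation of $M$. Let $(J,\tau)$ be a cover which is \emph{adapted}: its unipotent factors lie in the pro-unipotent radical of the parahoric subgroup of some point $y$ in the building of $M$. We construct an explicit vector $v_\xi$ in the representation induced from $\s$, and prove in Theorem \ref{main} that
$$
\int_{J\cap U_P}\<v_\xi(um),\xi^*\>\,du=d(m)\,(e^{-\l}E_\l)(\s)\,\<\s(m)\xi,\xi^*\>
$$
whenever $m\in M$ moves $y$ by a central translation $\l$. This includes every $m$ in the center of $M$. The left side is a matrix coefficient, and $d(m)$ is an explicit volume. The formula holds for every unramified twist of $\s$, and $v_\xi$ does not vary with the twist. Theorem \ref{main2} extends the formula off $M$, and to all of $G$ when $M$ is minimal. For $J=I$ we recover Ion's theorem.

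Proposition \ref{exist} shows that adapted covers exist for every $G$, $M$ and $\s$ once the residue field has at least eight elements, with no tameness assumption. This is the only place where \cite{T1} is used. Two things are not proved here. For smaller residue fields we obtain adapted covers only in the cases listed in that proposition. Also, when $M$ is not minimal, we make no claim outside the double cosets of Theorem \ref{main2}.

The proof uses no presentation of a Hecke algebra. We compute intertwining operators on $\tau$--isotypic vectors as sums over walls, and read off the root system from the result. Deriving recursions from intertwining operators is Casselman's method \cite{cas}; it was used to produce Demazure--Lusztig operators in \cite{bbl}. The integrals attached to the walls are versions of those in Shahidi's study of residues \cite{sha}. Section 1 recalls the polynomials. Section 2 concerns covers, and Section 3 their isotypic vectors. Section 4 contains the main technical result. Section 5 constructs $v_\xi$, and Section 6 computes its matrix coefficients.

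\section{Affine Weyl groups and nonsymmetric Macdonald polynomials}\label{poly}

\subsection{}
Let $\A$ be a Euclidean affine space with translation space $\aa$. Let $\H$ be a locally finite set of hyperplanes, called walls. Assume that $\H$ is stable under a lattice spanning $\aa$ and under the group $W_{\rm af}$ generated by the reflections $s_H$, $H\in\H$. Let $H\mapsto t_H>1$ be a $W_{\rm af}$--invariant function, and put $b_H=t_H^{1/2}-t_H^{-1/2}$.

Fix an alcove and a special point $o$ in its closure, with stabilizer $W\subset W_{\rm af}$. Given a family of parallel walls and an orientation, number the walls consecutively as $H_j$, $j\in\Z$, with $o\in H_0$. Then $s_{H_1}s_{H_0}$ is the translation by a vector $\b$. These vectors form a reduced root system $R$ in their span, and $W_{\rm af}=W\ltimes\Z R$ \cite[VI.2.5]{bou}. The root $\b$ is positive if the alcove lies between $H_0$ and $H_1$. Put
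$$
t_\b=t_{H_0},\qquad g_\b=\frac{b_{H_0}+b_{H_1}e^{-\b}}{1-e^{-2\b}},\qquad c_\b=t_\b^{1/2}-g_\b .
$$
We have $w(c_\b)=c_{w\b}$ for $w\in W$. Since $b_{H_j}$ has period two,
\begin{equation}\label{series}
\sum_{j\ge1}b_{H_j}e^{j\b}=-g_\b
\end{equation}
as rational functions.

\subsection{}
Put $\G_\b=c_\b+g_\b s_\b$. For simple $\b$, the operators $T_\b=\G_\b s_\b=t_\b^{1/2}s_\b+g_\b(1-s_\b)$ are the Demazure--Lusztig operators. They satisfy the braid relations and $T_\b^2=b_{H_0}T_\b+1$. We define $T_w$ and $t_w$ by reduced expressions. If a minimal gallery from the dominant chamber to its image under $w$ crosses the positive roots $\b_1,\dots,\b_r$, in this order, then
\begin{equation}\label{gallery}
\G_{\b_1}\cdots\G_{\b_r}=T_ww^{-1}.
\end{equation}

Call $\l\in\aa$ a \emph{weight} if translation by $\l$ preserves $\H$ and the parameters. Then $s_\b\l=\l-k\b$ with $k\in\Z$, and $k$ is even unless $t_{H_0}=t_{H_1}$. In particular,
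\begin{equation}\label{minuscule}
\G_\b e^\l=t_\b^{-1/2}e^\l\quad\text{if }s_\b\l=\l-\b .
\end{equation}
For any $w$ such that $w^{-1}\l$ is dominant, put
\begin{equation}\label{E}
E_\l=t_w^{-1/2}\,T_w\,e^{w^{-1}\l}.
\end{equation}
This does not depend on $w$. It is the monic nonsymmetric Macdonald polynomial $E_\l(\infty,t)$, or its Koornwinder analogue if some $t_{H_0}\ne t_{H_1}$. Indeed, \eqref{E} is a form of the recursion in \cite[Proposition 3.1]{ion}, where $t_\b^{1/2}T_\b$ is denoted by $\mathfrak T_i$. For reducible $R$ it is a product over the components, times a $W$--invariant monomial. Note that $e^{-\l}E_\l$ lies in the group algebra of $\Z R$.

\section{Groups over $p$--adic fields and covers}

\subsection{}
Let $F$ be a non-archimedean local field whose residue field has $q_F$ elements and characteristic $p$. We write algebraic groups for their groups of $F$--points. Representations are smooth and complex.

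Let $G$ be connected reductive and $M$ a Levi subgroup. Let $A$ be the split center of $M$, $N$ the normalizer of $M$, and $\aa=X_*(A)\otimes\mathbb R$. For a Levi subgroup $L$, let $L^1$ be the common kernel of its unramified characters.

Let $\P$ be the set of parabolic subgroups with Levi factor $M$. For $Q\in\P$, we denote by $U_Q$ the unipotent radical, by $\delta_Q$ the modular function, by $Q^-$ the opposite, and by $\Ch_Q\subset\aa$ the closed positive chamber. We abbreviate $nQn^{-1}$ to $nQ$. A \emph{root} $\a$ is a ray in $\aa^*$ containing a nonzero weight of $A$ in $\operatorname{Lie}G$. It determines a unipotent group $U_\a$ and a Levi subgroup $L_\a=\<M,U_\a,U_{-\a}\>$. We write $Q\xrightarrow{\a}Q'$ if $\a$ is the only root of $Q$ that is not a root of $Q'$.

For $n\in N$, the map $u\mapsto Q^-nu$ is an $A$--equivariant open embedding of $U_{n^{-1}Q}$ in $Q^-\backslash G$. Looking at $A$--fixed points, we get
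\begin{equation}\label{chart}
Q^-nU_{n^{-1}Q}\cap N=Mn .
\end{equation}

\subsection{}
We use the following facts from \cite{bt}. The extended building $\B(M)$ is an $N$--stable subset of $\B(G)$. It is the orthogonal product of the reduced building of $M$ and an affine space $\A$ under $\aa$. Write $y\mapsto\bar y$ for the projection to $\A$. The group $N/M^1$ acts faithfully and discretely on $\A$, and $M$ acts by translations.

For $y\in\B(M)$, let $G_y^+$ be the pro-unipotent radical of the parahoric subgroup at $y$. It fixes a neighborhood of $y$. For every $Q\in\P$,
\begin{gather}
G_y^+=(G_y^+\cap U_{Q^-})(G_y^+\cap M^1)(G_y^+\cap U_Q),\label{iwahori}\\
G_y^+\cap U_Q\subset G^+_{y+\eta}\qquad(\eta\in\Ch_Q).\label{monotone}
\end{gather}
If $\a$ is positive on $\eta\in\aa$, each element of $U_\a$ fixes $y+T\eta$ for large $T$.

\subsection{}
Let $\tau$ be an irreducible representation of a compact open subgroup $J$. Put $J_M=J\cap M$, $J_Q=J\cap U_Q$, $J_\a=J\cap U_\a$ and $\tau_M=\tau|_{J_M}$. A superscript $\tau$ or $\tau_M$ denotes an isotypic component, and $e_\tau$, $e_{\tau_M}$ are the corresponding projections. We call $(J,\tau)$ a \emph{cover} if the following hold for all $Q\in\P$.
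\begin{enumerate}
\item[(C1)] $J=J_{Q^-}J_MJ_Q$, and $\tau$ is trivial on $J_Q$ and $J_{Q^-}$.
\item[(C2)] For every representation $V$ of $G$, the projection to the Jacquet module is a bijection $V^\tau\to(V_{U_Q})^{\tau_M}$.
\end{enumerate}
The covers of \cite[\S8]{bk} have these properties, by \cite[7.9]{bk}. A cover is \emph{adapted} to $y\in\B(M)$ if
\begin{enumerate}
\item[(C3)] $J_Q\subset G_y^+$ for all $Q\in\P$.
\end{enumerate}
For example, the trivial character of an Iwahori subgroup is adapted to the points of its alcove. Let $A_{p'}$ be the finite group of elements of $A$ of order prime to $p$.

\begin{Lm}\label{adapted}
If no nonzero weight of $A$ in $\operatorname{Lie}G$ is trivial on $A_{p'}$, then every cover with $A_{p'}\subset J$ is adapted.
\end{Lm}

\begin{proof}
Work first in a finite quotient of $J$. By (C1), the $p$--group $J_Q$ is normalized by $J_MJ_Q$, whose index is a power of $p$. If $S$ is a Sylow $p$--subgroup containing $J_Q$, then $J=SJ_MJ_Q$, so all conjugates of $J_Q$ lie in $S$. Hence the normal subgroup $J'$ of $J$ generated by all the $J_Q$ is a pro-$p$ group.

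Choose a $J$--stable facet of $\B(G)$ of maximal dimension, and a $J$--fixed point $y$ in it. The group $J'$ is generated by elements of unipotent radicals, so it lies in the parahoric subgroup at $y$. Suppose its image in the reductive quotient is nontrivial. By \cite[3.1]{bot}, this $p$--group canonically determines a proper parabolic subgroup. That subgroup is $J$--stable and gives a larger $J$--stable facet, a contradiction. Thus $J'\subset G_y^+$.

Finally, $y$ is fixed by $A_{p'}$. The fixed set of a finite group of order prime to $p$ is the building of its connected centralizer \cite{py}. By hypothesis this centralizer is $M$.
\end{proof}

Let $h\le6$ be the largest coefficient of a relative root of $G$ in terms of the simple roots.

\begin{Prop}\label{exist}
Let $\s$ be an irreducible supercuspidal representation of $M$. There is an adapted cover such that $\s$ contains $\tau_M$ in each of the following cases:
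\begin{enumerate}
\item $G$ splits over a tame extension, and $p$ does not divide the order of the absolute Weyl group;
\item $q_F>h+1$; in particular, whenever $q_F\ge8$.
\end{enumerate}
\end{Prop}

\begin{proof}
In the first case the covers of Kim and Yu \cite{ky} suffice, by \cite{fin}. They have the form $J=J_M(J\cap G_y^+)$, so they are adapted.

In the second case we use \cite[Theorem 1.2]{T1} (see also \cite{T2}): for every $(G,M,\s)$ there is a cover such that the irreducible representations of $M$ containing $\tau_M$ are exactly the unramified twists of $\s$. These twists all have the same central character on $A_{p'}$. Inducing $\tau_M$ to $J_MA_{p'}$ therefore shows that $A_{p'}\subset J_M$.

Suppose that the center of $G$ is an induced torus. Then every $F$--rational cocharacter of the adjoint group lifts to $G$. So each nonzero weight of $A$ takes a value in $\{1,\dots,h\}$ on some cocharacter of $A$. As $q_F-1>h$, Lemma \ref{adapted} applies.

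In general, embed the center $Z$ in an induced torus $Z'$ and let $G'$ be the quotient of $G\times Z'$ by $Z$, as algebraic groups. Then $G$ is normal in $G'$ with abelian quotient, and $G'$ has center $Z'$. Let $M'$ be the corresponding Levi subgroup. There is a supercuspidal $\s'$ of $M'$ whose restriction to $M$ is a sum of conjugates of $\s$ \cite[\S2]{tad}. Take an adapted cover $(J',\tau')$ for $\s'$. After conjugating by $M'$, we may assume that $\s$ contains $\tau_M$ for some constituent $\tau$ of the restriction of $\tau'$ to $J=J'\cap G$. Conditions (C1) and (C3) are inherited.

The irreducible representations of $J'$ containing $\tau$ are the twists of $\tau'$ by characters of $G'/G$, and each of them is a cover. Summing (C2) over these twists and taking $\tau_M$--isotypic parts gives (C2) for $\tau$ on restrictions of representations of $G'$. Every representation of $G$ is a quotient of such a restriction. So the map in (C2) is always surjective, and then it is injective by exactness and the five lemma.
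\end{proof}

\subsection{}
From now on, $(J,\tau)$ is a cover adapted to $y$. Haar measures on $U_Q$ and $U_\a$ give volume one to $J_Q$ and $J_\a$. For $n\in N$ put
$$
k_Q(n)=\vol(nJ_Qn^{-1}),\qquad k_\a(n)=\vol(nJ_\a n^{-1}),\qquad \ve_\a(n)=(k_\a(n)k_{-\a}(n))^{1/2}.
$$
We have $k_Q(nn')=k_{n'Q}(n)k_Q(n')$, and likewise for $k_\a$ and $\ve_\a$. On $M$, $k_Q=\delta_Q$. If $Q\xrightarrow{\a}Q'$, then (C1) gives $k_Q/k_{Q'}=k_\a/k_{-\a}$, and $k_Q=k_\a$ on $N\cap L_\a^1$. Finally, $\ve_\a$ is a positive character of $N\cap L_\a$ which is trivial on $M$, so it is trivial.

\section{Induced representations}

\subsection{}
Let $\s$ be an irreducible supercuspidal representation of $M$ containing $\tau_M$. Define
$$
\U_Q=\U_Q(\s)=\Ind_{Q^-}^G\s,\qquad Y=Y_\s=\Ind_M^N\s .
$$
The first induction is normalized, and both groups act by right translation. We identify $\s$ with the functions in $Y$ supported on $M$. For $v\in\U_Q$ define $\tilde v\in Y$ by
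$$
\tilde v(n)=k_{n^{-1}Q^-}(n)^{-1/2}\,v(n).
$$

\begin{Lm}\label{mackey}
The map $v\mapsto\tilde v$ is a bijection $\U_Q^\tau\to Y^{\tau_M}$. Every $v\in\U_Q^\tau$ is supported on the disjoint union of the sets $Q^-nJ=Q^-nJ_{n^{-1}Q}$, $n\in M\backslash N$.
\end{Lm}

\begin{proof}
These sets are disjoint by \eqref{chart}. Let $f\in Y^{\tau_M}$ be supported on $Mn$. The $J_M$--module generated by $f$ extends to a multiple of $\tau$. So the decomposition (C1) for $n^{-1}Q$ gives a unique $v\in\U_Q^\tau$ supported on $Q^-nJ$ with $\tilde v=f$. Such functions span a space of dimension $\dim Y^{\tau_M}$. Since $\s$ is supercuspidal, the geometric lemma \cite{bz} shows that the normalized Jacquet module of $\U_Q$ has the same composition factors as $Y$. By (C2), there are no other $\tau$--isotypic vectors.
\end{proof}

\subsection{}
Measures on $N$ with compact support act on $Y$. For $m\in M$ with $my\in y+\Ch_Q$, put
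$$
d(m)=\delta_Q(m)^{-1/2}\vol(J_Q\cap mJ_Qm^{-1}).
$$

\begin{Lm}\label{initial}
Let $n\in N$ satisfy $ny\in y+\Ch_Q$, and let $g\in G_y^+nG_y^+$. There is a compactly supported measure $\theta_g$ on $nM^1$, independent of $\s$, such that
$$
\widetilde{e_\tau gv}\,(n_1)=(e_{\tau_M}\theta_g\tilde v)(n_1)\qquad(n_1\in N,\ v\in\U_{n_1Q}^\tau).
$$
If $g=n=m\in M$, then $\theta_g$ is the point mass $d(m)$ at $m$.
\end{Lm}

\begin{proof}
By (C1), $e_\tau$ is obtained by averaging over $J_Q$, applying $e_{\tau_M}$, and averaging over $J_{Q^-}$. The last step does not change values on $Mn_1$. So we must compute $\int_{J_Q}v(n_1ug)\,du$.

Put $Q_1=n^{-1}Q$. By \eqref{monotone}, $n^{-1}(G_y^+\cap U_Q)n\subset G_y^+$. Using (C3) and \eqref{iwahori}, we can therefore write
$$
ug=u^-n_uu',\qquad u^-\in U_{Q^-},\quad n_u\in nM^1,\quad u'\in G_y^+\cap U_{Q_1}.
$$
Then $v(n_1ug)=v(n_1n_uu')$. Suppose this is nonzero. By Lemma \ref{mackey} and (C3), $n_1n_uu'\in(n_1Q^-)n_2j$ with $n_2\in N$ and $j\in J\cap G_y^+$. By \eqref{iwahori},
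$$
n_2\in(n_1Q^-)n_1nG_y^+\subset(n_1Q^-)n_1nU_{Q_1}.
$$
So $n_2\in Mn_1n$ by \eqref{chart}, and hence $u'\in J_{Q_1}$. For such $u'$ we have $v(n_1n_uu')=v(n_1n_u)$. Thus $\theta_g$ is the image of $k_{Q_1^-}(n)^{1/2}1_J(u')\,du$ under $u\mapsto n_u$. If $g=m$, then $n_u=m$ and $u'=m^{-1}um$.
\end{proof}

\section{Intertwining operators}

\subsection{}
Let $N_\a$ be the set of elements of $N\cap L_\a^1$ outside $M$. They act on $\A$ as reflections in hyperplanes parallel to $\ker\a$. If $N_\a$ is nonempty, its cosets modulo $M^1$ correspond bijectively to an equally spaced family $\H_\a=\H_{-\a}$ of such hyperplanes. Otherwise we let $\H_\a$ be empty. We write $H>_\a\bar y$ if $H$ lies strictly on the $\a$--positive side of $\bar y$.

Let $H\in\H_\a$ have coset $n_HM^1$, and let $\Omega\subset U_{-\a}$ be a compact open subgroup. Consider the $u\in U_\a$ of the form
\begin{equation}\label{bruhat}
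u=u_1\,n(u)\,u_2,\qquad u_1\in U_{-\a},\quad n(u)\in n_HM^1,\quad u_2\in\Omega .
\end{equation}
This decomposition is unique. The set of such $u$ is compact, because the Iwasawa projection of $U_\a$ to $M/M^1$ is proper. Integrating over it, we define a measure on $n_HM^1$ by
$$
B^\Omega_{\a,H}=\int k_\a(n(u))^{1/2}\,n(u)\,du .
$$
For $\Omega=J_{-\a}$ we write $B^J_{\a,H}$; this measure commutes with $J_M$.

\begin{Lm}\label{basic}
\begin{enumerate}
\item $B^{n\Omega n^{-1}}_{n\a,nH}=\ve_\a(n)\,nB^\Omega_{\a,H}n^{-1}$ for $n\in N$.
\item $B^\Omega_{\a,H}$ is invariant under inversion.
\item $B^J_{\a,H}=0$ unless $H>_\a\bar y$.
\end{enumerate}
\end{Lm}

\begin{proof}
For (1), substitute $nun^{-1}$ for $u$. The measure is multiplied by $k_\a(n)$, and $k_{n\a}(nn'n^{-1})=k_\a(n')k_{-\a}(n)/k_\a(n)$ for $n'\in N_\a$.

For (2), note that \eqref{bruhat} is equivalent to $u_2\in U_\a n(u)^{-1}u$. The map $u\mapsto u_2$ is the change of charts on $MU_{-\a}\backslash L_\a$, and its Jacobian depends only on $H$. So $B^\Omega_{\a,H}$ is a multiple of the image of Haar measure on $\Omega\cap U_\a n_HM^1U_\a$ under the map sending $U_\a n^{-1}U_\a$ to $n$. This set is stable under inversion, and the map commutes with inversion.

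For (3), let $u$ satisfy \eqref{bruhat} with $u_2\in J_{-\a}$, so that $uy=u_1n(u)y$. Let $\eta\in\aa$ be the unit vector orthogonal to $\ker\a$ on which $\a$ is positive. For large $T$, $u$ fixes $y+T\eta$ and $u_1$ fixes $y-T\eta$. The triangle inequality through $uy$ gives
$$
2T\le T+\operatorname{dist}(n(u)y,\,y-T\eta)=2T+(s_H\bar y-\bar y,\eta)+o(1).
$$
So $(s_H\bar y-\bar y,\eta)\ge0$. By (C3), the same argument applies to all points near $y$, so the inequality is strict.
\end{proof}

\subsection{}
Assume that $\H_\a$ is nonempty. Let $a=a_\a\in A$ be the value, at the inverse of a fixed uniformizer, of the primitive $\a$--positive cocharacter orthogonal to $\ker\a$. Then $na_\a n^{-1}=a_{n\a}$. In particular, $N_\a$ inverts $a$, and Lemma \ref{basic}(1) gives
\begin{equation}\label{shift}
B^{a^{-k}\Omega a^k}_{\a,H}=a^{-2k}B^\Omega_{\a,a^kH}.
\end{equation}

\begin{Lm}\label{limit}
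For $f\in Y$ and large $k$, the vector $B^{a^{-k}\Omega a^k}_{\a,H}f$ is independent of $k$ and $\Omega$. Denote it by $B_{\a,H}f$. Then:
\begin{enumerate}
\item $B_{n\a,nH}=\ve_\a(n)\,nB_{\a,H}n^{-1}$ for $n\in N$. In particular, $B_{\a,H}$ commutes with $M^1$, and $B_{\a,aH}=a^2B_{\a,H}$.
\item $B^\Omega_{\a,H}f=B_{\a,H}f$ for all $H$ far enough in the direction $\a$.
\end{enumerate}
\end{Lm}

\begin{proof}
We claim that, for $\Omega'\subset\Omega$, the vector $(B^\Omega_{\a,H}-B^{\Omega'}_{\a,H})f$ vanishes for all but finitely many $H$. All the assertions follow from this claim, \eqref{shift} and Lemma \ref{basic}(1).

Put $X=Y\otimes\mathbb C[N/M^1]$, a sum of supercuspidal representations of $M$, and let $V=\Ind_{MU_{-\a}}^{L_\a}X$. Define $\phi\in V$, supported on $U_{-\a}Mn_H(\Omega\setminus\Omega')$, by
$$
\phi(u_1nu_2)=k_\a(n)^{1/2}\,nf\otimes[nM^1]\qquad(n\in Mn_H).
$$
Let $V'\subset V$ consist of the functions that vanish on the closed $MU_\a$--orbit, and $V''$ of those supported in the open orbit. The closed orbit is $U_{-\a}Mn_H$, so $\phi\in V'$.

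By the geometric lemma \cite{bz}, the remaining orbits contribute to $V_{U_\a}$ through proper Jacquet modules of $X$, which are zero. Thus $(V'/V'')_{U_\a}=0$. So the average of $\phi$ over some compact open subgroup of $U_\a$ lies in $V''$, and has compact support on $U_\a$. It follows that the integral of $\phi$ over a large compact open subgroup of $U_\a$ is a fixed element of $X$. Its component at $[n_HM^1]$ is $(B^\Omega_{\a,H}-B^{\Omega'}_{\a,H})f$, and only finitely many components are nonzero.
\end{proof}

\subsection{}
For $Q\xrightarrow{\a}Q'$, let $A_\a:\U_Q\to\U_{Q'}$ be the intertwining operator
$$
(A_\a v)(g)=\int_{U_\a}v(ug)\,du .
$$
We recall from \cite[IV.1, IV.3]{wal} that this integral converges absolutely for an open set of unramified twists $\s\chi$ and extends rationally to all twists. Moreover, $A_{-\a}A_\a$ is a scalar $j_\a(\s\chi)$. Infinite sums below are also understood by rational continuation.

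\begin{Prop}\label{intertwiner}
Replace $\s$ by a generic twist. Let $Q\xrightarrow{\a}Q'$, $v\in\U_Q^\tau$, $n\in N$ and $\g=n^{-1}\a$. Then
$$
\widetilde{A_\a v}\,(n)=\big((1+B_\g)\tilde v\big)(n),\qquad\text{where } B_\g=\sum_{H>_\g\bar y}B_{\g,H}.
$$
On $Y^{\tau_M}$ we have $B_{\g,H}=B_{-\g,H}$, and this operator is zero if $\bar y\in H$. Finally, $\ve_\g(n)=1$ if some element of $Y^{\tau_M}$ is nonzero at $n$.
\end{Prop}

\begin{proof}
\emph{Step 1.} We have $(A_\a v)(n)=k_\g(n)\int_{U_\g}v(nu)\,du$. Put $Q_1=n^{-1}Q$, and suppose that $v(nu)\ne0$. By Lemma \ref{mackey}, $u\in Q_1^-n'j$ with $n'\in N$ and $j\in J_{n'^{-1}Q_1}$. The point $Q_1^-u$ is fixed by the split center of $L_\g$. Hence $j\in L_\g$, and $n'\in N\cap Q_1^-L_\g=N\cap L_\g$.

So either $u\in J_\g$, or $u=u_1n(u)u_2$ with $u_1\in U_{-\g}$, $n(u)\in N_\g$ and $u_2\in J_{-\g}$. In the first case $v(nu)=v(n)$, and in the second $v(nu)=v(n\,n(u))$. Collecting the normalizing factors, we find
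\begin{equation}\label{step1}
\widetilde{A_\a v}\,(n)=\ve_\g(n)\big((1+B^J_\g)\tilde v\big)(n),\qquad B_\g^J=\sum_{H\in\H_\g}B^J_{\g,H}.
\end{equation}

\emph{Step 2.} For $\zeta\in\aa^*\otimes\mathbb C$ put $\chi(n)=\exp\<\zeta,n\bar y-\bar y\>$. On $M$ this is an arbitrary unramified character, and multiplication by $\chi$ is an $M^1$--isomorphism $Y_\s\to Y_{\s\chi}$. Number the hyperplanes of $\H_\g$ as $H_i$, increasing in the direction $\g$. For $f\in Y_\s$,
$$
\big(B^J_{\pm\g,H_i}(\chi f)\big)(n)=\chi(n\,n_{H_0})\,z^i\,(B^J_{\pm\g,H_i}f)(n),
$$
where $z$ is the value of $\chi$ on a fixed $\a$--positive translation. By Lemmas \ref{basic}(3) and \ref{limit}, the coefficients in $B^J_\g$ vanish for $i\ll0$ and form finitely many geometric progressions for $i\gg0$. So $B^J_\g$ is the expansion at $z=0$ of a rational function. Likewise, $B^J_{-\g}$ is an expansion at $z=\infty$. Thus \eqref{step1} holds for generic twists.

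\emph{Step 3.} Apply \eqref{step1} twice. At the points of $nN_\g$ the root $\g$ is replaced by $-\g$, and $\ve_\g$ is unchanged. For $f\in Y^{\tau_M}$ we obtain
\begin{equation}\label{product}
j_\a\, f(n)=\ve_\g(n)^2\big((1+B^J_\g+B^J_{-\g}+(B^J_{-\g})^2)f\big)(n).
\end{equation}
Taking $f$ supported on $MnN_\g$ shows that $B^J_\g+B^J_{-\g}=0$ on $Y^{\tau_M}$.

Now put $x_i^\pm=(B^J_{\pm\g,H_i}f)(n)$ and $x_i=(B_{\g,H_i}f)(n)$. We have shown that $\sum x_i^+z^i+\sum x_i^-z^i=0$ as rational functions. The two-sided sequence $x_i$ is a union of geometric progressions, so also
$$
\sum_{i\ge i_0}x_iz^i+\sum_{i<i_0}x_iz^i=0 .
$$
Choose $i_0$ so that $x_i^+=x_i$ and $x_i^-=0$ for $i\ge i_0$, and subtract the two identities. The series $\sum_{i<i_0}(x_i^++x_i^--x_i)z^i$ converges for large $z$ and represents zero. Hence
$$
B_{\g,H}=B^J_{\g,H}+B^J_{-\g,H}\quad\text{on }Y^{\tau_M},\text{ for every }H .
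$$
The right side is symmetric in $\pm\g$. By Lemma \ref{basic}(3), it equals $B^J_{\g,H}$ if $H>_\g\bar y$, and it is zero if $\bar y\in H$. In particular, $B^J_\g=B_\g$.

\emph{Step 4.} Equation \eqref{product} now reads $j_\a f(n)=\ve_\g(n)^2((1-B_\g B_{-\g})f)(n)$. The product $B_\g B_{-\g}$ is a sum over $H>_\g\bar y>_\g H'$, and each $s_Hs_{H'}$ is a translation in the direction $\g$. So it is a power series in $z$ without constant term. If $f(n)\ne0$, it follows that $j_\a(\s\chi)\to\ve_\g(n)^2$ as $z\to0$. The same limit is computed by $n=1$, where $\ve_\a(1)=1$. Hence $\ve_\g(n)=1$. (If $\H_\g$ is empty, $j_\a$ is constant and the conclusion is the same.) If all elements of $Y^{\tau_M}$ vanish at $n$, both sides of \eqref{step1} are zero.
\end{proof}

\section{The spherical vector}

\subsection{}
The restriction of $\s$ to $M^1$ is a finite sum of irreducible unitarizable representations. Fix one of them, $\rho$, containing $\tau_M$. Let $N_\rho\subset N$ be the stabilizer of its class. We write $\s_\rho$ and $Y_\rho=\rho\otimes\Hom_{M^1}(\rho,Y)$ for the isotypic parts.

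Consider the pairs $(n,\phi)$, where $n\in N_\rho$ and $\phi$ is a unitary operator on $\rho$ with $\phi\rho(m)\phi^{-1}=\rho(nmn^{-1})$ for $m\in M^1$. Let $\N$ be the group of such pairs modulo the pairs $(m,\rho(m))$, $m\in M^1$. It is a central extension of $N_\rho/M^1$ by the unit circle. The element $x=(n,\phi)$ acts on $\Hom_{M^1}(\rho,Y)$ by $\iota\mapsto n\iota\phi^{-1}$. So $\N$ acts on $Y_\rho$ and commutes with $M^1$. The element $n$ itself acts on $Y_\rho$ as $\phi\otimes x$.

Each $B^\Omega_{\a,H}$ is $n_H$ times a measure on $M^1$, and the limit $B_{\a,H}$ commutes with $M^1$. By Schur's lemma, either $B_{\a,H}$ vanishes on $Y_\rho$, or $n_H\in N_\rho$ and
$$
B_{\a,H}=b_H\,\dot s_H\quad\text{on }Y_\rho ,
$$
for a unique $b_H>0$ and a unique $\dot s_H\in\N$ above $s_H$. These data depend on $\rho$ and not on the twist of $\s$. By Proposition \ref{intertwiner}, they are the same for $\a$ and $-\a$. Let $\H$ be the set of hyperplanes for which the second alternative holds, and define $t_H>1$ by $t_H^{1/2}-t_H^{-1/2}=b_H$.

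\begin{Lm}\label{lift}
The set $\H$ and the parameters $t_H$ are $N_\rho$--invariant, and no element of $\H$ contains $\bar y$. There is a homomorphism $W_{\rm af}\to\N$, $w\mapsto\dot w$, sending each $s_H$ to $\dot s_H$. It commutes with conjugation by $\N$.
\end{Lm}

\begin{proof}
Let $x=(n,\phi)\in\N$. If $\xi\in\s_\rho^{\tau_M}$ is nonzero, then $x^{-1}\xi\in Y^{\tau_M}$ is nonzero at $n$. So $\ve_\a(n)=1$ for all $\a$, by Proposition \ref{intertwiner}. Lemma \ref{limit}(1) now gives $b_{nH}=b_H$ and $x\dot s_Hx^{-1}=\dot s_{nH}$. The assertion about $\bar y$ is also part of Proposition \ref{intertwiner}.

Twist $\s$ to be unitary. Then $\dot s_H$ is unitary on $Y_\rho$, and it is symmetric by Lemma \ref{basic}(2). So $\dot s_H^2=1$.

A braid relation in the Coxeter group $W_{\rm af}$ has the form $wr=r'w$, where $r,r'$ are generators and $w$ is a word in the generators. Let $x$ be the same word in the lifted generators. Then $x\dot rx^{-1}=\dot r'$, which is the lifted relation. So the homomorphism exists. It sends every $s_H$ to $\dot s_H$, since $s_H$ is conjugate to a generator.
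\end{proof}

\subsection{}\label{choice}
We apply Section \ref{poly} to $\H$ and the alcove containing $\bar y$, obtaining $o$, $R$ and $W$. We view $W$ as a subgroup of $N/M$. Fix $P\in\P$ such that $\Ch_P$ lies in the dominant chamber of $R$. Any given $P\in\P$ satisfies this condition after $J$ is conjugated by a representative of a suitable element of $W$.

A root $\a$ is \emph{relevant} if some wall is parallel to $\ker\a$. It then corresponds to the $\b\in R$ that is orthogonal to $\ker\a$ and $\a$--positive. In this case we put $c_\a=c_\b$ and call $\a$ positive if $\b$ is. For the other roots we put $c_\a=1$. For $Q\in\P$, put $t(Q)=t_w$, where $w^{-1}\Ch_Q$ is dominant.

For $\mu\in\Z R$, let $e^\mu\in\N$ be the lift of the translation by $\mu$. By Lemma \ref{lift}, it commutes with $M\cap N_\rho$, which acts irreducibly on $\s_\rho$. So it acts on $\s_\rho$ by a scalar $e^\mu(\s)$, and $e^\mu(\s\chi)=\chi(\mu)e^\mu(\s)$. In this way we evaluate at $\s$ the elements of the group algebra of $\Z R$, and generically their quotients.

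The space
$$
Y^\circ=\bigoplus_{w\in W}\dot w\,\s_\rho
$$
is stable under the lift of $W_{\rm af}$. Its summand $\dot w\s_\rho$ is supported on $Mw^{-1}$, and $e^\mu$ acts there by $e^{w^{-1}\mu}(\s)$. Since $\dot s_{H_j}=e^{j\b}\dot s_{H_0}$, formula \eqref{series} shows that on $Y^\circ$
\begin{equation}\label{Bgamma}
B_\g=\begin{cases}
-g_\b\,\dot s_{H_0}&\text{if $\g$ corresponds to }\b>0,\\
(b_{H_0}-g_\b)\,\dot s_{H_0}&\text{if $\g$ corresponds to }\b<0,\\
0&\text{if $\g$ is not relevant.}
\end{cases}
\end{equation}

\subsection{}
Fix $\xi\in\s_\rho^{\tau_M}$. Using Lemma \ref{mackey}, define $v_Q\in\U_Q^\tau$ by
$$
\tilde v_Q=\sum_{w\in W}t(wQ)^{-1/2}\,\dot w\xi ,
$$
and put $v_\xi=v_P$. If $\dot w=(n,\phi)$, then $(\dot w\xi)(n^{-1})=(\phi^{-1}\otimes1)\xi$. So $v_\xi$ is supported on $P^-WJ$, and its values on $n^{-1}J$ do not change when $\s$ is twisted. It satisfies a Gindikin--Karpelevich formula.

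\begin{Prop}\label{GK}
If $Q\xrightarrow{\a}Q'$, then $A_\a v_Q=c_\a(\s)\,v_{Q'}$ for generic $\s$.
\end{Prop}

\begin{proof}
We compare restrictions to $N$, using Proposition \ref{intertwiner} and \eqref{Bgamma}. Both sides vanish outside $MW$. On $Mw^{-1}$ the root to be used is $\g=w\a$. If $\g$ is not relevant, then $t(wQ)=t(wQ')$ and there is nothing to prove.

Suppose that $\g$ corresponds to $\b$. Then $s_\b wQ=wQ'$. If $\b>0$, then $t(wQ')=t_\b\,t(wQ)$, and the component of the left side is
$$
\big(t(wQ)^{-1/2}-t(wQ')^{-1/2}g_\b\big)\dot w\xi=t(wQ')^{-1/2}c_\b\,\dot w\xi .
$$
If $\b<0$, then $t(wQ)=t_\b\,t(wQ')$. We get the same answer, because $t_\b^{-1/2}+b_{H_0}-g_\b=c_\b$. Finally, $c_\b\dot w\xi=c_\a(\s)\dot w\xi$.
\end{proof}

In particular, $j_\a=c_\a c_{-\a}$. So $R$ and its parameters can be read off from the Harish-Chandra $\mu$--function, which has the form found by Silberger \cite{sil}.

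\section{Matrix coefficients}

\subsection{}
Let $\xi^*$ be a linear form on $\s$ that factors through the projection onto $\s_\rho^{\tau_M}$. The contragredient of $\U_P(\s)$ is $\U_P(\check\s)$, with the pairing given by integration over $U_P$. Let $v^*$ be the vector in it that is supported on $P^-J_P$ and equals $\xi^*$ on $J_P$. We study the matrix coefficient
$$
\E_\s(g)=\<gv_\xi,v^*\>=\int_{J_P}\<v_\xi(ug),\xi^*\>\,du=\<(e_\tau gv_\xi)(1),\xi^*\>.
$$
Fix $g\in G$, and define $D_Q\in Y^{\tau_M}$ for $Q\in\P$ by
$$
D_Q(n)=\widetilde{e_\tau gv_{nQ}}\,(n).
$$
Thus $\E_\s(g)=\<D_P(1),\xi^*\>$. Let $C_\g$ be the operator on $Y$ that multiplies the functions supported on $Mn$ by $c_{n\g}(\s)$.

\begin{Lm}\label{recursion}
If $Q\xrightarrow{\g}Q'$ and $\s$ is generic, then $D_Q=(C_\g-B_\g)D_{Q'}$. The operator $C_\g-B_\g$ commutes with $M^1$ and preserves $Y^\circ$. It acts on $Y^\circ$ as $\G_\b$ if $\g$ corresponds to $\b>0$, and as the identity if $\g$ is not relevant.
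\end{Lm}

\begin{proof}
Intertwining operators commute with $e_\tau g$. So Proposition \ref{GK} gives
$$
A_{n\g}\,e_\tau gv_{nQ}=c_{n\g}(\s)\,e_\tau gv_{nQ'}.
$$
Evaluate at $n$ by Proposition \ref{intertwiner}. The term involving $B_\g$ uses only the values at the points $nn'$ with $n'\in N_\g$, and for these $nQ=nn'Q'$. We get $D_Q+B_\g D_{Q'}=C_\g D_{Q'}$. The other assertions follow from Lemma \ref{limit} and \eqref{Bgamma}.
\end{proof}

\subsection{}
We can now prove the main result. Recall that $\s$ is any irreducible supercuspidal representation of $M$ containing $\tau_M$, that $(J,\tau)$ is any cover adapted to $y$, and that $P$ is as in Section \ref{choice}.

\begin{Thm}\label{main}
Let $m\in M$ satisfy $my=y+\l$ with $\l\in\aa$; for example, let $m$ be central in $M$. If $m\notin N_\rho$, then $\E_\s(m)=0$. If $m\in N_\rho$, then $\l$ is a weight and
$$
\E_\s(m)=d(m)\,(e^{-\l}E_\l)(\s)\,\<\s(m)\xi,\xi^*\>,
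$$
where $d(m)$ is computed for any $Q$ with $\l\in\Ch_Q$. More precisely, the whole $\tau$--isotypic part of $mv_\xi$ is then given by
$$
\widetilde{e_\tau mv_\xi}=d(m)\sum_{w\in W}(e^{-\l}T_w^{-1}E_\l)(\s)\;\dot w\,e_{\tau_M}\s(m)\xi .
$$
\end{Thm}

\begin{proof}
Both sides are continuous in the twist, so we may assume that $\s$ is generic. Write $\Sigma(\xi)=\sum_{w\in W}\dot w\xi$. The definition of $v_Q$ shows that, for any $Q$,
\begin{equation}\label{diagonal}
\tilde v_{nQ}(n)=t(Q)^{-1/2}\,\Sigma(\xi)(n)\qquad(n\in N).
\end{equation}
Choose $Q$ with $\l\in\Ch_Q$. By Lemma \ref{initial},
$$
D_Q=d(m)\,t(Q)^{-1/2}\,e_{\tau_M}m\,\Sigma(\xi).
$$
If $m\notin N_\rho$, this vector is isotypic for a conjugate of $\rho$ not isomorphic to $\rho$. By Lemma \ref{recursion} the same holds for $D_P$, so $\E_\s(m)=0$.

Let $m\in N_\rho$. Then $\l$ is a weight, by Lemma \ref{lift}. Choose $x=(m,\phi)\in\N$ and put $\xi'=e_{\tau_M}(\phi\otimes1)\xi$. Then $x\xi'=e_{\tau_M}\s(m)\xi$, and
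$$
D_Q=d(m)\,t(Q)^{-1/2}\,x\Sigma(\xi').
$$
For $f\in e^\l\mathbb C(\Z R)$, put $[f]=(e^{-\l}f)\,x\Sigma(\xi')\in Y^\circ$. By Lemma \ref{lift}, $\dot wx\dot w^{-1}=e^{w\l-\l}x$ for $w\in W$. Since $\Sigma(\xi')$ is $W$--invariant, it follows that $\dot w[f]=[wf]$. Hence $\G_\b[f]=[\G_\b f]$.

Take a minimal gallery in $\P$ from $P$ to $Q$. The relevant roots that it crosses are positive. They form a minimal gallery for $R$, from the dominant chamber to its image under some $w_1\in W$, and $t(Q)=t_{w_1}$. Lemma \ref{recursion}, \eqref{gallery} and \eqref{E} give
$$
D_P=d(m)\,[\,t_{w_1}^{-1/2}T_{w_1}w_1^{-1}e^\l\,]=d(m)\,[E_\l].
$$
The component of $[f]$ on $Mw^{-1}$ is $(e^{-\l}w^{-1}f)(\s)\,\dot wx\xi'$. Taking $w=1$ proves the first formula.

The same argument, applied to a gallery from $P$ to $wP$, gives $D_P=T_ww^{-1}D_{wP}$. So $D_{wP}=d(m)[wT_w^{-1}E_\l]$. On $Mw^{-1}$, the function $D_{wP}$ agrees with $\widetilde{e_\tau mv_\xi}$. Every $D_{Q'}$ lies in $Y^\circ$, so $\widetilde{e_\tau mv_\xi}$ vanishes outside $MW$. This proves the second formula.
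\end{proof}

\begin{Thm}\label{main2}
Let $g\in G_y^+nG_y^+$, where $n\in N$ and $ny\in y+\aa$. Then $\E_\s(g)=0$ unless $n\in N_\rho$ and the linear part of $n$ lies in $W$. In that case $\l=no-o$ is a weight, and there is a constant $\kappa$ such that
$$
\E_{\s\chi}(g)=\kappa\,\chi(\l)\,(e^{-\l}E_\l)(\s\chi)
$$
for all unramified characters $\chi$ of $M$. If $M$ is minimal, we may take $y$ inside an alcove of $\B(G)$, and then these double cosets cover $G$.
\end{Thm}

\begin{proof}
Again we may take generic twists. Choose $Q$ with $ny-y\in\Ch_Q$. Lemma \ref{initial} and \eqref{diagonal} give
$$
D_Q=t(n^{-1}Q)^{-1/2}\,e_{\tau_M}\theta_g\Sigma(\xi).
$$
If $n\notin N_\rho$, we conclude as before. If $n\in N_\rho$, then $D_Q$ lies in $Y_\rho$ and is supported on $MWn^{-1}=Mn^{-1}W$. The operators $C_\g-B_\g$ preserve these properties. So $D_P(1)=0$ unless the linear part of $n$ lies in $W$.

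In the remaining case, $n$ has a lift $x\dot w\in\N$, where $w\in W$ and $x$ lies above the translation by $\l$. So $\l$ is a weight. Moreover, $D_Q=x\Sigma(\xi')=[e^\l]$ for some $\xi'\in\s_\rho$ independent of the twist.

Suppose that $\l\notin\Ch_Q$. Choose $Q\xrightarrow{\g}Q'$ with $\g$ negative on $\l$. If $\g$ is not relevant, then $D_{Q'}=D_Q$. Otherwise let $\g$ correspond to $\b$, and let $\ell$ be the affine function equal to $j$ on $H_j$. Then $k=\ell(no)$ is a negative integer. The point $n\bar y$ lies in an alcove whose closure contains $no$, and $\g$ is a root of $Q$. Therefore
$$
-1<\ell(\bar y)\le\ell(n\bar y)<k+1 .
$$
So $k=-1$ and $\b<0$. By Lemma \ref{recursion} and \eqref{minuscule}, $D_{Q'}=\G_{-\b}D_Q=t_\b^{-1/2}D_Q$.

Repeat this step. Each root crossed is a root of the original $Q$, so the same argument applies. We reach $Q^*$ with $\l\in\Ch_{Q^*}$, and $D_{Q^*}$ is a constant multiple of $[e^\l]$. As in Theorem \ref{main}, $D_P$ is then a constant multiple of $[E_\l]$. The formula follows, since twisting multiplies $x\xi'$ by $\chi(\l)$.

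If $M$ is minimal, then $y+\aa$ is an apartment. Moving $y$ slightly, into an alcove, preserves (C3). The equality $G=G_y^+NG_y^+$ is the Bruhat decomposition.
\end{proof}

\subsection{}
Finally, let $M$ be minimal, $\s=\chi$ unramified, $J=I$ and $\tau$ trivial. Let $H$ be a wall of the alcove of $I$, with $H>_\a\bar y$, and put $q_H=[Is_HI:I]$. The set \eqref{bruhat} for $\Omega=J_{-\a}$ has volume $q_H-1$, and $k_\a(n(u))=q_H^{-1}$ on it. Hence $t_H=q_H$, and $\dot s_H$ acts as $n_H$.

So $\H$ is the set of all affine root hyperplanes, $o$ is a special vertex, and $v_\xi$ is the spherical vector for its stabilizer $K$. Every $m\in M$ satisfies the hypothesis of Theorem \ref{main}, and $d(m)=[ImI:I]^{-1/2}$. The first formula of that theorem becomes Ion's formula, as stated in the Introduction.

\end{document}
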